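# Stability of strong viscous shocks from two $L^2$ estimates and a maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Huang proved that viscous shocks of arbitrary amplitude for the isentropic Navier–Stokes equations, with general pressure and viscosity, are stable under small zero-mass perturbations. We give a short proof. The perturbation satisfies a heat equation coupled to an ordinary differential equation. Two $L^2$ estimates and a maximum principle for the ODE close the nonlinear argument, without estimating any derivative of the density. One further estimate gives all the stated regularity. The proof also shows that the derivatives of the initial perturbation need not be small.

## 1. The result

Consider
$$
v_t=u_x,\qquad u_t+p(v)_x=\big(g'(v)u_x\big)_x,\qquad g'(v)=\frac{\mu(v)}{v},\tag{1}
$$
for $x\in\mathbb R$ and $t>0$. The functions $p,\mu$ are smooth on $(0,\infty)$, with $\mu>0$, $p'<0$ and $p''\ge0$, and $p''$ does not vanish identically on any interval. Let $(v_\pm,u_\pm)$, with $v_\pm>0$, and $s$ satisfy the Rankine–Hugoniot and entropy conditions
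$$
u_+-u_-=-s(v_+-v_-),\qquad s(u_+-u_-)=p(v_+)-p(v_-),\qquad u_->u_+ .
$$
The amplitude $|v_+-v_-|$ is arbitrary.

A travelling wave $(V,U)(x-st)$ joining these states is determined by
$$
U=u_--s(V-v_-),\qquad s\,g'(V)V'=p(v_-)-p(V)-s^2(V-v_-).
$$
The last right-hand side is strictly concave in $V$ and vanishes at $v_\pm$, so it is positive between them. Since $s(v_+-v_-)>0$, a solution starting between $v_-$ and $v_+$ runs monotonically from $v_-$ to $v_+$. Fix any translate of this profile. We use only the following facts:
$$
V \text{ lies in a compact interval } I\subset(0,\infty),\quad \text{all derivatives of } V,U \text{ are bounded},\quad V_t=-sV'\le0. \tag{2}
$$

Write $\|\cdot\|$ for the norm of $L^2(\mathbb R)$, and set
$$
\phi=v-V,\qquad \psi=u-U,\qquad w=g(v)-g(V).
$$
A subscript $0$ denotes the value at $t=0$. We assume that $v_0>0$ and that
$$
\phi_0=\Phi_0',\qquad \psi_0-w_0'=\Psi_0'\qquad\text{for some }\Phi_0,\Psi_0\in H^3. \tag{3}
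$$
Thus $\Phi_0$ and $\Psi_0$ are the antiderivatives of the perturbations of $v$ and of the effective velocity $u-g(v)_x$. This is the zero-mass setting of [HH]. Put
$$
E=\|(\Phi_0,\Psi_0)\|_{H^3},\qquad \delta=\|(\Phi_0,\Psi_0,\phi_0,\psi_0)\|+\|\phi_0\|_{\infty}.
$$

**Theorem.** *There are $\delta_0,C>0$, depending only on $p$, $\mu$ and the end states, with the following property. If (3) holds and $\delta\le\delta_0$, then (1) has a unique global solution with $v>0$, $\phi\in C([0,\infty);H^2)$, $\psi\in C([0,\infty);H^1)$ and*
$$
\sup_{t\ge0}\big(\|\phi\|_{H^2}^2+\|\psi\|_{H^1}^2\big)+\int_0^\infty\big(\|\phi\|_{H^3}^2+\|\psi\|_{H^2}^2\big)\,dt\le CE^2. \tag{4}
$$
*It satisfies*
$$
\|\phi(t)\|_\infty+\|\psi(t)\|_\infty\to0\qquad\text{as }t\to\infty. \tag{5}
$$
*Moreover $\psi\in C((0,\infty);H^2)$, and $\psi\in C([0,\infty);H^2)$ whenever $\psi_0\in H^2$.*

The main theorem of He and Huang [HH, Theorem 2] assumes that $E$ is small. In that case $\delta\le CE$, so their theorem follows.

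One point in their statement needs correction. It asserts that $\psi$ is continuous in $H^2$ at $t=0$ as well. This requires $\psi_0\in H^2$, which their hypotheses do not imply: take $\Psi_0=0$ and a small compactly supported $\Phi_0\in H^3\setminus H^4$. The theorem above gives that assertion in every case in which it can hold.

### Previous results

Matsumura and Nishihara [MN] and Goodman [G] introduced the antiderivative energy method for systems. For $\gamma$-law gases with power-law viscosity, shocks of arbitrary amplitude were treated by Matsumura and Wang [MW] under a restriction on the viscosity exponent. Vasseur and Yao [VY] removed that restriction, using the effective velocity of Shelukhin and Bresch–Desjardins.

He and Huang [HH] treated general $p$ and $\mu$. Their proof uses a weighted energy estimate at each of the orders $0,1,2,3$. It uses a further estimate at each of the orders $1,2,3$ to recover the dissipation of the effective velocity. The third-order estimates are stated without proof.

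Huang and Yuan [HY] allow periodic perturbations when $p''>0$, and work with one derivative less. They make weighted estimates at orders $0$ and $1$ and then return to the original variables. Zhao and Liu [ZL] adapt the method to a singular end state.

In [HH], [HY] and [ZL], the pointwise bound on $v-V$ comes from Sobolev embedding. Derivatives of the density must therefore be kept small throughout the continuation argument. For weak shocks in a $\gamma$-law gas with constant viscosity, large perturbations are treated by another method in [ZZ].

### What is new

1. **The continuation argument closes with no estimate of $v_x$.** A maximum principle for an ODE replaces Sobolev embedding for the density (Section 3).
2. **Three energy inequalities replace the seven of [HH].** Only one involves a weight or the convexity of $p$. The higher derivatives come from a single unweighted inequality (Section 4), proved after stability is known.
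3. **Only $\delta$ has to be small.** For example, take $\Phi_0=\eta n^{-1}\chi(x)\sin nx$ and $\Psi_0=-w_0$, with $0\ne\chi\in C_c^\infty$ and $\eta>0$ small. Then $\delta\le C\eta$ for all $n\ge1$, while $\|\phi_0'\|\to\infty$ as $n\to\infty$.

Several ingredients are borrowed. The multiplier in Step 1 is that of [MN, VY, HH], and the viscous term is also kept in divergence form in [ZL]. The use of both velocities appears in [HY]. Bounding the density through an ODE along particle paths goes back to Kazhikhov and Shelukhin [KS]; see also Hoff [Ho]. Controlling high norms by low ones is in the spirit of the damping estimates of Mascia and Zumbrun [MZ].

Apart from elementary Sobolev-space calculus, we quote only the Gagliardo–Nirenberg inequality and the solvability of a scalar linear heat equation. Both are stated below.

## 2. A heat equation and an ODE

Fix $r>0$ so small that $v=g^{-1}(g(V)+w)$ is defined for all $V\in I$ and $|w|\le2r$. On this compact set,
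$$
\phi=v-V,\qquad d=g'(v),\qquad q=p(V)-p(v),\qquad b=q+\big(g'(v)-g'(V)\big)U_x
$$
are smooth functions of $(V,w)$. Here we use that $U_x=-sV'$ is a smooth function of $V$. We have
$$
c\le d\le C,\qquad \phi w\ge c\phi^2,\qquad |w|+|q|+|b|\le C|\phi|. \tag{6}
$$
Throughout, $c,C>0$ depend only on $p$, $\mu$ and the end states.

Our unknowns are the antiderivatives $W$ and $\Psi$ of the perturbations of the velocity and of the effective velocity. Their difference is $w$. We solve
$$
\boxed{\;W_t=d\,W_{xx}+b,\qquad \Psi_t=q,\qquad w=W-\Psi\;}\tag{7}
$$
with initial data $W_0=\Psi_0+w_0\in H^2$ and $\Psi_0\in H^3$. A *solution on $[0,T]$* means one with
$$
W\in C([0,T];H^2)\cap L^2(0,T;H^3),\qquad \Psi\in C([0,T];H^3),\qquad |w|\le2r.
$$
Then $W_t\in L^2(0,T;H^1)$ and $\Psi_t\in L^2(0,T;H^3)$, which justifies every energy identity below.

A solution of (7) gives a solution of (1) with the prescribed data, through $v=g^{-1}(g(V)+w)$ and $u=U+W_x$. Indeed, subtracting the two equations gives $w_t=g'(v)u_x-g'(V)U_x$, that is, $v_t=u_x$. Differentiating the first equation in $x$ gives the momentum equation.

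Finally, put $\Phi=\Phi_0+\int_0^t\psi\,d\tau$. Then
$$
\Phi_x=\phi,\qquad \Phi_t=\psi=W_x=(\Psi+w)_x. \tag{8}
$$

## 3. Stability

Let $N(t)=\|W(t)\|_\infty+\|\Psi(t)\|_\infty$, so that $|w|\le N$.

**Proposition 1.** *Let $\varepsilon\in(0,r]$ be small enough. If a solution satisfies $N\le\varepsilon$ on $[0,T]$, then on $[0,T]$*
$$
\|(\Phi,\Psi,\phi,\psi)(t)\|^2+\int_0^t\big(\|\phi\|^2+\|\psi\|_{H^1}^2\big)\,d\tau\le C\delta^2 \tag{9}
$$
*and $N(t)\le C\delta$.*

**Proof.** *Step 1: the antiderivatives.* Let $a=-1/p'(V)$. Then $c\le a\le C$, and $a_t=a^2p''(V)V_t\le0$ by (2). Taylor's formula gives $|aq-\phi|\le C\phi^2$. By (6)–(8),
$$
\frac12\frac{d}{dt}\int(\Phi^2+a\Psi^2)
=-\int\phi w+\int\Psi\,(aq-\phi)+\frac12\int a_t\Psi^2
\le-(c-C\varepsilon)\|\phi\|^2 .
$$
For small $\varepsilon$ we obtain
$$
\|(\Phi,\Psi)(t)\|^2+\int_0^t\|\phi\|^2\,d\tau\le C\delta^2. \tag{10}
$$

*Step 2: the perturbation itself.* Put $\sigma=W_t=d\,\psi_x+b$. Since $\phi_t=\psi_x$, $\psi_t=\sigma_x$ and $\Phi_t=\psi$,
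$$
\frac{d}{dt}\int\Big(\frac{\phi^2+\psi^2}{2}-\Phi\psi\Big)+\|\psi\|^2
=\int(\phi\psi_x-\sigma\psi_x+\sigma\phi)
\le-c\|\psi_x\|^2+C\|\phi\|^2 .
$$
The inequality follows from (6) and Young's inequality. Integrate in time, and use (10) and $|\Phi\psi|\le\Phi^2+\psi^2/4$. This proves (9).

*Step 3: the maximum principle.* Since $W=\Psi+w$ and $W_x=\psi$, estimate (9) bounds $W$ in $H^1$. Hence
$$
m:=\sup_{\mathbb R\times[0,T]}|W|\le C\delta .
$$
Both $-p$ and $g$ are increasing, so $\Psi_t=p(V)-p(v)$ has the same sign as $g(v)-g(V)=W-\Psi$. Thus, at each fixed $x$, the function $\Psi$ decreases when $\Psi>m$ and increases when $\Psi<-m$. It follows that
$$
|\Psi|\le\max\{m,\|\Psi_0\|_\infty\}\le m+\|w_0\|_\infty\le C\delta .
$$
Therefore $N\le C\delta$. ∎

## 4. Regularity

The Gagliardo–Nirenberg inequality [N] states that
$$
\|\partial_x^jZ\|_{L^{2k/j}}\le C\|Z\|_\infty^{1-j/k}\|\partial_x^kZ\|^{j/k}\qquad(1\le j\le k)
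$$
for scalar or vector-valued $Z\in H^k(\mathbb R)$. With Hölder's inequality it gives
$$
\big\|\,|\partial_x^{j_1}Z|\cdots|\partial_x^{j_n}Z|\,\big\|\le C\|Z\|_\infty^{n-1}\|\partial_x^kZ\|\qquad (j_i\ge1,\ j_1+\dots+j_n=k). \tag{11}
$$

Let $F=F(V,w)$ be smooth, with $F(V,0)=0$. By the chain rule, $\partial_x^kF$ is the sum of a term $O(|w|)$ and of bounded multiples of products of derivatives of $w$ of total order at most $k$. So (11) gives the usual Moser bounds
$$
\|F\|_{H^k}\le C\|w\|_{H^k}\quad(k\le3),\qquad
\|\partial_x^3F-F_w\,w_{xxx}\|\le C\big(\|w\|_{H^2}+\|w\|_\infty\|w_{xxx}\|\big). \tag{12}
$$
These apply to $F=\phi$, $q$, $b$ and $d-g'(V)$. Exchanging the roles of $\phi$ and $w$ gives $\|w\|_{H^k}\le C\|\phi\|_{H^k}$. In particular $\delta+\|W_0\|_{H^2}\le CE$.

**Proposition 2.** *Let $\varepsilon\in(0,r]$ be small enough. If a solution satisfies $N\le\varepsilon$ on $[0,T]$, then on $[0,T]$*
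$$
\|W(t)\|_{H^2}^2+\|\Psi(t)\|_{H^3}^2+\int_0^t\big(\|w\|_{H^3}^2+\|\psi\|_{H^2}^2\big)\,d\tau\le C_\varepsilon E^2. \tag{13}
$$

**Proof.** Put $Z=(W,\Psi)$ and $\kappa=q_w=-p'(v)/g'(v)$, so that $c\le\kappa\le C$. Differentiate the first equation of (7) once and the second three times:
$$
\begin{aligned}
W_{xt}-d\,W_{xxx}&=R_1, & R_1&=d_xW_{xx}+b_x,\\
\Psi_{xxxt}+\kappa\Psi_{xxx}&=\kappa W_{xxx}+R_2,\qquad & R_2&=q_{xxx}-\kappa w_{xxx}.
\end{aligned}\tag{14}
$$
We have $|d_x|\le C(1+|Z_x|)$ and $W_{xx}=\psi_x$. By (11), (12) and the interpolation inequality $\|w\|_{H^2}\le\varepsilon\|w_{xxx}\|+C_\varepsilon\|w\|$,
$$
\begin{aligned}
\|R_1\|+\|R_2\|&\le C\big(\varepsilon\|Z_{xxx}\|+\|w\|_{H^2}+\|\psi_x\|\big)\\
&\le C\varepsilon\|Z_{xxx}\|+C_\varepsilon\big(\|\phi\|+\|\psi_x\|\big).
\end{aligned}\tag{15}
$$

Apart from these remainders, (14) is triangular. Multiply its first equation by $-W_{xxx}$ and its second by $\theta\Psi_{xxx}$, add, and integrate in $x$. Choose $\theta>0$, independently of $\varepsilon$, so that $\theta\kappa\le d$. Then
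$$
d\,W_{xxx}^2-\theta\kappa W_{xxx}\Psi_{xxx}+\theta\kappa\Psi_{xxx}^2\ge\tfrac12\theta\kappa\,|Z_{xxx}|^2 .
$$
For small $\varepsilon$, (15) and Young's inequality therefore give
$$
\frac{d}{dt}\big(\|W_{xx}\|^2+\theta\|\Psi_{xxx}\|^2\big)+c\|Z_{xxx}\|^2\le C_\varepsilon\big(\|\phi\|^2+\|\psi_x\|^2\big).
$$
By (9), the time integral of the right side is at most $C_\varepsilon\delta^2$. Since $w_{xxx}=W_{xxx}-\Psi_{xxx}$ and $\psi_{xx}=W_{xxx}$, this bounds the highest derivative in each term of (13). The undifferentiated functions are bounded by (9), and the intermediate derivatives by interpolation. ∎

## 5. Proof of the theorem

**Global existence.** Fix $\varepsilon$ as in the two propositions. For small $\delta$ we have $|w_0|\le C|\phi_0|$, and hence $N(0)\le2\|W_0\|_{H^1}+\|w_0\|_\infty\le C\delta$. Choose $\delta_0$ so that this bound, and the bound on $N$ in Proposition 1, are at most $\varepsilon/2$.

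Since $N$ is continuous, Proposition 1 shows that $N\le\varepsilon/2$ for as long as the solution exists. Proposition 2 then bounds $(W,\Psi)$ in $H^2\times H^3$, uniformly in time. Local existence (Lemma A below) can thus be applied repeatedly with a fixed time step, and the solution is global. Uniqueness is Lemma B.

Estimate (4) follows from (12) and (13). We have $\psi=W_x\in C([0,\infty);H^1)$. Also $\phi\in C([0,\infty);H^2)$, because $\phi\in L^2(0,\infty;H^3)$ and $\phi_t=\psi_x\in L^2(0,\infty;H^1)$.

**Decay.** By (14),
$$
\phi_t=\psi_x,\qquad \psi_t=d\,\psi_{xx}+R_1. \tag{16}
$$
By (13) and (15), both $(\phi,\psi)$ and $(\phi_t,\psi_t)$ lie in $L^2(\mathbb R\times(0,\infty))$. So $\|(\phi,\psi)(t)\|^2$ and its derivative are integrable on $(0,\infty)$, and $\|(\phi,\psi)(t)\|\to0$. Now (5) follows from (4) and $\|f\|_\infty^2\le\|f\|\,\|f_x\|$.

**Continuity of $\psi$ in $H^2$.** By (12) and (13), $d-g'(V)$ is bounded in $H^2$, and $\psi_x,b_x\in L^2(0,\infty;H^1)$. Since $H^1$ is an algebra, $R_1=d_x\psi_x+b_x\in L^2(0,\infty;H^1)$. Apply the linear result (H) below to the second equation of (16), using existence for $k=2$ and uniqueness for $k=1$. It gives $\psi\in C([t_0,\infty);H^2)$ whenever $\psi(t_0)\in H^2$. By (4) this holds for almost every $t_0>0$. It holds for $t_0=0$ if $\psi_0\in H^2$. ∎

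## Appendix. Local existence and uniqueness

This routine material is omitted in [HH], and we include it for completeness. We use the following standard fact. It is J.-L. Lions' theorem [B, Theorem 10.9] for the triple $H^{k+1}\subset H^k\subset H^{k-1}$, together with its energy estimate.

**(H)** *Let $d(x,t)$ be measurable, with $0<\lambda\le d\le\Lambda$ and $|d_x|\le L$. Let $k\in\{1,2\}$, $y_0\in H^k$ and $f\in L^2(0,T;H^{k-1})$. Then the problem $y_t=d\,y_{xx}+f$, $y(0)=y_0$, has a unique solution in $C([0,T];H^k)\cap L^2(0,T;H^{k+1})$. With $K=K(\lambda,\Lambda)$,*
$$
\|y\|_{L^\infty H^k}+\|y\|_{L^2H^{k+1}}\le Ke^{K(1+L^2)T}\big(\|y_0\|_{H^k}+\|f\|_{L^2H^{k-1}}\big).
$$

**Lemma A.** *If $\|W_0\|_{H^2}+\|\Psi_0\|_{H^3}\le M$ and $\|W_0-\Psi_0\|_\infty\le r$, then (7) has a solution on $[0,T]$ for some $T=T(M)>0$. The same $T$ works from any initial time.*

**Proof.** Let $T\le1$. Let $\mathcal B$ be the set of $w\in C([0,T];H^1)$ with
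$$
|w|\le2r,\qquad \|w\|_{L^\infty H^2}+\|w\|_{L^2H^3}\le A.
$$
By weak compactness, $\mathcal B$ is closed in $C([0,T];H^1)$. Given $w\in\mathcal B$, compute $d,b,q$ from $w$, solve the two equations of (7), which are now linear, and set $\mathcal Tw=W-\Psi$.

We have $|d_x|\le C_A$, and (12) gives $\|b\|_{L^2H^1}+\|q\|_{L^1H^3}\le C_A\sqrt T$. Hence, by (H),
$$
\|W\|_{L^\infty H^2}+\|W\|_{L^2H^3}+\|\Psi\|_{L^\infty H^3}\le Ce^{C_AT}\big(M+C_A\sqrt T\big).
$$
Take $A$ to be a large multiple of $M+1$. Then $\mathcal Tw$ satisfies the norm bound defining $\mathcal B$ when $T$ is small. The equations also give $\|(\mathcal Tw)_t\|_{L^2H^1}\le C_A$, so $|\mathcal Tw|\le r+C_A\sqrt T\le2r$ for small $T$. Thus $\mathcal T$ maps $\mathcal B$ into itself.

For two inputs $w_1,w_2$, the difference $W_1-W_2$ solves the heat equation with coefficient $d_1$, zero data, and source $f=(d_1-d_2)W_{2,xx}+b_1-b_2$. At each time,
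$$
\|f\|+\|q_1-q_2\|_{H^1}\le C_A\|w_1-w_2\|_{H^1}.
$$
By (H) with $k=1$, the map $\mathcal T$ has Lipschitz constant at most $C_A\sqrt T$ in $C([0,T];H^1)$. For small $T$ it has a fixed point, and the corresponding $(W,\Psi)$ is a solution. Changing the initial time only translates the profile, so it does not affect $T$. ∎

**Lemma B.** *Solutions of (1) with $v>0$, $(\phi,\psi)\in C([0,T];H^1)$ and $\psi\in L^2(0,T;H^2)$ are determined by their initial data.*

**Proof.** For such a solution, $v$ stays in a compact subset of $(0,\infty)$. Let $(\bar v,\bar u)$ be the difference of two such solutions $(v_1,u_1)$ and $(v_2,u_2)$. Then $\bar v_t=\bar u_x$ and $\bar u_t=\bar\sigma_x$, where
$$
\bar\sigma=g'(v_1)\bar u_x+O\big((1+|u_{2,x}|)\,|\bar v|\big).
$$
Hence, with a constant $K$ depending on the two solutions,
$$
\frac12\frac{d}{dt}\|(\bar v,\bar u)\|^2=\int(\bar v-\bar\sigma)\bar u_x\le K\big(1+\|u_{2,x}\|_\infty^2\big)\|\bar v\|^2 .
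$$
The coefficient is integrable in time, so Gronwall's lemma gives $(\bar v,\bar u)=0$. ∎

## References

[B] H. Brezis, *Functional Analysis, Sobolev Spaces and Partial Differential Equations*, Springer, 2011.

[G] J. Goodman, Nonlinear asymptotic stability of viscous shock profiles for conservation laws, *Arch. Rational Mech. Anal.* 95 (1986), 325–344.

[HH] L. He and F. Huang, Nonlinear stability of large amplitude viscous shock wave for general viscous gas, arXiv:1910.08939.

[Ho] D. Hoff, Global solutions of the Navier–Stokes equations for multidimensional compressible flow with discontinuous initial data, *J. Differential Equations* 120 (1995), 215–254.

[HY] F. Huang and Q. Yuan, Stability of large-amplitude viscous shock under periodic perturbation for 1-d isentropic Navier–Stokes equations, arXiv:2012.13864.

[KS] A. V. Kazhikhov and V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, *J. Appl. Math. Mech.* 41 (1977), 273–282.

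[MN] A. Matsumura and K. Nishihara, On the stability of travelling wave solutions of a one-dimensional model system for compressible viscous gas, *Japan J. Appl. Math.* 2 (1985), 17–25.

[MW] A. Matsumura and Y. Wang, Asymptotic stability of viscous shock wave for a one-dimensional isentropic model of viscous gas with density dependent viscosity, *Methods Appl. Anal.* 17 (2010), 279–290.

[MZ] C. Mascia and K. Zumbrun, Stability of large-amplitude viscous shock profiles of hyperbolic-parabolic systems, *Arch. Rational Mech. Anal.* 172 (2004), 93–131.

[N] L. Nirenberg, On elliptic partial differential equations, *Ann. Scuola Norm. Sup. Pisa* 13 (1959), 115–162.

[VY] A. Vasseur and L. Yao, Nonlinear stability of viscous shock wave to one-dimensional compressible isentropic Navier–Stokes equations with density dependent viscous coefficient, *Commun. Math. Sci.* 14 (2016), 2215–2228.

[ZL] G. Zhao and C. Liu, Nonlinear stability of viscous shock waves for the one-dimensional isentropic model of viscous gas with singular density-dependent viscosity, arXiv:2611.36919.

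[ZZ] L. Zhang and H. Zhao, Stability of viscous shock waves of the compressible Navier–Stokes system with large initial perturbations, arXiv:2611.29329.
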